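\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{tikz-cd}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{unnumberedproposition}{Proposition}
\newtheorem{thmalph}{Theorem}
\renewcommand{\thethmalph}{\Alph{thmalph}}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\op}{\mathrm{op}}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\id}{id}

\begin{document}

\title{The Duskin nerve of suspensions via bifunctors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Ozornova and Rovelli's description of the Duskin
nerve of $(r+1)$-point suspension $2$-categories, which include the objects
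of Joyal's category $\Theta_2$. The equations defining a simplex in the nerve
of a suspension are, one for one, the axioms for a functor of two variables.
\end{abstract}

\maketitle
\tableofcontents

\section*{Overview of results}

The \emph{Duskin nerve} turns a $2$-category into a simplicial set. The
construction goes back to Street \cite{Street} and was developed by Duskin
\cite{Duskin}. An $n$-simplex labels the vertices, edges and triangles of
$\Delta[n]$ by objects, $1$-morphisms and $2$-morphisms, so that every
tetrahedron commutes.

Small $2$-categories can have large nerves. Ozornova and Rovelli \cite{OR19}
found the following example, which we revisit in Section~\ref{sec:cell}.

\begin{unnumberedproposition}
For every $n\ge0$, exactly two $n$-simplices of the Duskin nerve of the free
$2$-cell are non-degenerate.
\end{unnumberedproposition}

They deduced it from their main theorem, which they later applied to complicial
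sets in \cite{OR20}. The theorem concerns the \emph{suspension} $\Sigma\cD$ of
a category $\cD$, the $2$-category with two objects $x,y$ whose only
non-trivial hom-category is $\Map(x,y)=\cD$. We prove it in
Section~\ref{sec:susp} as Theorem~\ref{thm:A}.

\begin{thmalph}[Ozornova--Rovelli]\label{A}
For every category $\cD$, the Duskin nerve of $\Sigma\cD$ is isomorphic over
$\Delta[1]$ to the simplicial set $\Mat\cD$ of $\cD$-valued matrices. An
$n$-simplex of the latter consists of integers $k,l\ge-1$ with $k+l=n-1$ and a
functor $[k]\times[l]^{\op}\to\cD$. Faces delete a row or a column, and
degeneracies repeat one.
\end{thmalph}

Placing $r$ suspensions end to end gives the \emph{$(r+1)$-point suspension}
$\Sigma[\cD_1,\dots,\cD_r]$. The objects of Joyal's category $\Theta_2$
\cite{Joyal} are those with $\cD_t=[n_t]$ for all $t$. We treat these
$2$-categories in Section~\ref{sec:multi}, where the following appears as
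Theorem~\ref{thm:B}.

\begin{thmalph}[Ozornova--Rovelli]\label{B}
For all categories $\cD_1,\dots,\cD_r$, the Duskin nerve of
$\Sigma[\cD_1,\dots,\cD_r]$ is isomorphic to the simplicial subset of
$\Mat\cD_1\times\dots\times\Mat\cD_r$ formed by the tuples whose numbers of
rows are weakly increasing.
\end{thmalph}

The proof of Theorem~\ref{A} in \cite{OR19} is indirect. Its main step shows
that $\Mat\cD$ is $3$-coskeletal, by gluing a matrix together from a compatible
family of faces; an alternative through Reedy theory is also sketched there.
The two simplicial sets are then matched by hand in dimensions $0$, $1$, $2$
and $3$, and the matching has to be checked against faces and degeneracies.
Later variants work in other settings, with more machinery. Ozornova and
Rovelli \cite{OR22} use Steiner's augmented directed chain complexes, with a
tensor product of orientals in place of $[k]\times[l]^{\op}$. Hebestreit and
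Krause \cite[\S3]{HK} treat simplicial categories with two objects, with a
quotient of a cube in its place.\footnote{Nerves of strict suspensions also
occur in \cite[Lemma~1.1.19]{Moduli}. The full text of that preprint was not
available to us, so we cannot compare with it.}

Here we write down the isomorphism in all dimensions at once:
\begin{quote}
\emph{the rows of the matrix are the vertices labelled $x$, the columns are the
vertices labelled $y$, and the entry $(a,b)$ is the edge from $a$ to $b$.}
\end{quote}
A non-constant tetrahedron has vertices $xxxy$, $xxyy$ or $xyyy$. Its equation
says, respectively, that vertical arrows compose, that a square commutes, or
that horizontal arrows compose. These are the axioms for a functor of two
variables. No gluing, coskeletality argument or list of low-dimensional
simplices is needed. Faces and degeneracies need no case distinction either,
because simplicial operators act on both sides by substituting indices.

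The ingredients are classical, and we prove what we use. The closest precedent
we know is Lurie's computation of the pinched morphism spaces of a Duskin nerve
\cite[Tag~01L7]{Kerodon}, which unwinds the definition in the same way in what
amounts to the case of a single row or column. The correspondence between
functors on a twisted arrow category and lax functors into cospans
\cite[Tag~00B5]{Kerodon} is in the same spirit. Lemma~\ref{lem:bifunctor} is
the usual bifunctor lemma \cite[\S II.3, Prop.~1]{MacLane}, and its one-line
computation also occurs at the end of the coskeletality proof in \cite{OR19}.
The simplification lies in Theorem~\ref{A}. The passage from there to
Theorem~\ref{B} is a condensed form of the one in \cite[\S3]{OR19}, which was
inspired by Rezk \cite[Prop.~4.9]{Rezk}.

\section{The Duskin nerve of a suspension}\label{sec:susp}

All categories are small and all $2$-categories are strict. We write $\circ$
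for vertical composition and $*$ for whiskering, and we set $[-1]=\varnothing$.
We first recall the nerve.

\begin{defn}\label{def:nerve}
An $n$-simplex of the \emph{Duskin nerve} $N\cC$ of a $2$-category $\cC$
consists of objects, $1$-morphisms and $2$-morphisms
\[
z_i,\qquad f_{ij}\colon z_i\to z_j,\qquad
\alpha_{ijp}\colon f_{ip}\Rightarrow f_{jp}f_{ij}
\qquad(0\le i\le j\le p\le n)
\]
such that, for all $0\le i\le j\le p\le q\le n$,
\begin{gather}
f_{ii}=\id_{z_i},\qquad \alpha_{iij}=\id_{f_{ij}}=\alpha_{ijj},
\tag{U}\label{U}\\
(f_{pq}*\alpha_{ijp})\circ\alpha_{ipq}
=(\alpha_{jpq}*f_{ij})\circ\alpha_{ijq}.
\tag{T}\label{T}
\end{gather}
A monotone map $\theta\colon[m]\to[n]$ sends this simplex to the $m$-simplex
with data $z_{\theta i}$, $f_{\theta i,\theta j}$ and
$\alpha_{\theta i,\theta j,\theta p}$.
\end{defn}

\begin{rmk}\label{rmk:same}
In \cite{OR19} the nerve is introduced by listing its simplices up to dimension
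$3$ and declaring it $3$-coskeletal. It is well known that the two definitions
agree, for the following reason. Condition \eqref{U} prescribes the data with a
repeated index, and it implies \eqref{T} when $i=j$, $j=p$ or $p=q$. So an
$n$-simplex is a labelling of the non-degenerate vertices, edges and triangles
of $\Delta[n]$, subject to one equation for each non-degenerate tetrahedron.
For $n\le3$ this is the list in \cite{OR19}. For $n\ge4$ all of these faces lie
in $\partial\Delta[n]$, so every map $\partial\Delta[n]\to N\cC$ extends
uniquely to $\Delta[n]$.
\end{rmk}

\begin{defn}
The \emph{suspension} $\Sigma\cD$ of a category $\cD$ is the $2$-category with
objects $x$ and $y$ in which $\Map(x,y)=\cD$, the categories $\Map(x,x)$ and
$\Map(y,y)$ are terminal, and $\Map(y,x)$ is empty.
\end{defn}

A \emph{cut} of $[n]$ is a partition $[n]=A\amalg B$ with $a<b$ for all
$a\in A$ and $b\in B$. Either part may be empty. Cuts are the pairs of fibres
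of monotone maps $[n]\to[1]$, so they are the $n$-simplices of $\Delta[1]$.
Since $\Map(y,x)$ is empty, each $n$-simplex of $N\Sigma\cD$ determines a cut
\[
A=\{i\mid z_i=x\},\qquad B=\{i\mid z_i=y\}.
\]
This defines the map $N\Sigma\cD\to\Delta[1]$. We use cuts to index the rows
and columns of matrices as well.

\begin{defn}\label{def:mat}
An $n$-simplex of $\Mat\cD$, or \emph{$\cD$-valued matrix}, is a cut $(A,B)$ of
$[n]$ together with a functor $M\colon A\times B^{\op}\to\cD$. A monotone map
$\theta\colon[m]\to[n]$ acts by
\[
\theta^*(A,B,M)=
\bigl(\theta^{-1}A,\ \theta^{-1}B,\ M\circ(\theta\times\theta^{\op})\bigr).
\]
Preimage and precomposition are functorial, so $\Mat\cD$ is a simplicial set.
Forgetting $M$ gives a map $\Mat\cD\to\Delta[1]$.
\end{defn}

\begin{rmk}
This is the simplicial set of Theorem~\ref{A}. Write $A=[k]$, and identify
$B=\{k+1,\dots,n\}$ with $[l]$, where $l=n-1-k$, by subtracting $k+1$. The
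coface $d^i$ then acts by precomposition with $d^i\times\id$ if $i\le k$, and
with $\id\times d^{i-k-1}$ if $i>k$. The same holds for the codegeneracy $s^i$.
These are the formulas that define $\Mat\cD$ in \cite{OR19}.
\end{rmk}

A matrix is determined by its vertical and horizontal arrows, as follows.

\begin{lem}[Bifunctor lemma]\label{lem:bifunctor}
Let $A$ and $B$ be posets. Below, $a\le a'\le a''$ range over $A$ and
$b''\le b'\le b$ range over $B$. Restriction to the morphisms that fix one
coordinate identifies functors $M\colon A\times B^{\op}\to\cD$ with families of
objects $M_{ab}$ and morphisms
\[
v_{aa'b}\colon M_{ab}\to M_{a'b},\qquad h_{ab'b}\colon M_{ab}\to M_{ab'}
\]
such that
\begin{align}
v_{aab}&=\id=h_{abb},\label{e:id}\\
v_{aa''b}&=v_{a'a''b}\circ v_{aa'b},\label{e:vert}\\
v_{aa'b'}\circ h_{ab'b}&=h_{a'b'b}\circ v_{aa'b},\label{e:square}\\
h_{ab''b'}\circ h_{ab'b}&=h_{ab''b}.\label{e:hor}
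\end{align}
\end{lem}

\begin{proof}
A functor satisfies these equations because parallel morphisms in a poset are
equal. Conversely, suppose given such a family. The morphism $(a,b)\to(a',b')$
factors through $(a',b)$, so it must be sent to $h_{a'b'b}\circ v_{aa'b}$. By
\eqref{e:id}, this rule extends $v$ and $h$ and preserves identities. It
preserves composites, since \eqref{e:square}, followed by \eqref{e:vert} and
\eqref{e:hor}, gives
\[
h_{a''b''b'}\,v_{a'a''b'}\,h_{a'b'b}\,v_{aa'b}
=h_{a''b''b'}\,h_{a''b'b}\,v_{a'a''b}\,v_{aa'b}
=h_{a''b''b}\,v_{aa''b}.\qedhere
\]
\end{proof}

We can now prove Theorem~\ref{A}.

\begin{thm}\label{thm:A}
For every category $\cD$ there is an isomorphism $N\Sigma\cD\cong\Mat\cD$ of
simplicial sets over $\Delta[1]$. It sends a simplex $(z,f,\alpha)$ with cut
$(A,B)$ to the matrix $M\colon A\times B^{\op}\to\cD$ given by
\begin{equation}\label{e:dict}
M_{ab}=f_{ab},\qquad v_{aa'b}=\alpha_{aa'b},\qquad h_{ab'b}=\alpha_{ab'b}.
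\end{equation}
\end{thm}

\begin{proof}
Fix a cut $(A,B)$ of $[n]$, and with it the objects $z_i$. Every other datum
and every equation in Definition~\ref{def:nerve} belongs to the category
$\Map(z_i,z_q)$, where $i$ is its first index and $q$ is its last.

If $i$ and $q$ lie on the same side of the cut, this category is terminal. The
datum is then forced to be an identity, and the equation holds automatically.

The remaining data have their first index in $A$ and their last in $B$. They
are objects $f_{ab}$ of $\cD$ and morphisms
\[
\alpha_{aa'b}\colon f_{ab}\to f_{a'b},\qquad
\alpha_{ab'b}\colon f_{ab}\to f_{ab'}.
\]
Under \eqref{e:dict} these are the data of Lemma~\ref{lem:bifunctor}, and what
remains of \eqref{U} is \eqref{e:id}. In \eqref{T} the cut can fall in three
places, and after dropping identities the equation reads
\[
\begin{array}{r@{\;=\;}l@{\qquad\text{for }(i,j,p,q)=\;}l}
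\alpha_{aa''b} & \alpha_{a'a''b}\circ\alpha_{aa'b} & (a,a',a''\mid b),\\[3pt]
\alpha_{aa'b'}\circ\alpha_{ab'b} & \alpha_{a'b'b}\circ\alpha_{aa'b}
 & (a,a'\mid b',b),\\[3pt]
\alpha_{ab''b'}\circ\alpha_{ab'b} & \alpha_{ab''b} & (a\mid b'',b',b).
\end{array}
\]
These are \eqref{e:vert}, \eqref{e:square} and \eqref{e:hor}. By
Lemma~\ref{lem:bifunctor}, the rule \eqref{e:dict} is therefore a bijection
between simplices with cut $(A,B)$ and functors $A\times B^{\op}\to\cD$. (If
$A$ or $B$ is empty, both sets have one element.)

Finally, a monotone map $\theta$ acts on simplices and on matrices in the same
way: it pulls back the cut, and it is applied to every index in
\eqref{e:dict}. So these bijections form a simplicial map.
\end{proof}

\begin{rmk}
By Remark~\ref{rmk:same}, it follows that $\Mat\cD$ is $3$-coskeletal. The main
step of the original proof thus becomes a corollary.
\end{rmk}

\section{The Duskin nerve of the free $2$-cell in terms of words}
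\label{sec:cell}

The free $2$-cell is the suspension of $\cD=[1]$. The familiar encoding of a
staircase by a word makes its nerve easy to read. Given a word of length $n+1$
in the letters $x$ and $y$, number its letters $0,\dots,n$ by going first
through the $x$'s from left to right, and then through the $y$'s from left to
right.

\begin{prop}
The $n$-simplices of $N\Sigma[1]$ correspond bijectively to the words of length
$n+1$ in $x$ and $y$. The face $d_i$ deletes letter number $i$, and the
degeneracy $s_i$ doubles it. In particular, the non-degenerate $n$-simplices
are the two alternating words $xyxy\cdots$ and $yxyx\cdots$.
\end{prop}

\begin{proof}
By Theorem~\ref{thm:A}, a simplex with cut $(A,B)$ is a monotone map
$M\colon A\times B^{\op}\to[1]$. Monotonicity means that each set
$\{b\mid M_{ab}=1\}$ is an initial segment of $B$, and that its size $c(a)$ is
weakly increasing in $a$. So $M$ amounts to a monotone map
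$c\colon A\to\{0,\dots,|B|\}$. A word with $|A|$ letters $x$ and $|B|$ letters
$y$ amounts to such a map too: let $c(a)$ count the $y$'s to the left of
letter $a$.

Under the resulting bijection, $M_{ab}=1$ exactly when letter $b$ stands to the
left of letter $a$. Deleting or doubling a letter therefore deletes or doubles
its row or column. Hence a word is degenerate exactly when it has two equal
adjacent letters.
\end{proof}

\begin{rmk}
The alternating words starting with $y$ and with $x$ are the simplices called
$\sigma_n$ and $\sigma_n'$ in \cite[\S2]{OR19}. The face formulas listed there
express two facts. Deleting an outer letter leaves an alternating word.
Deleting an inner letter leaves an alternating word, with the same first
letter, in which one letter has been doubled.
\end{rmk}

\section{The Duskin nerve of an $(r+1)$-point suspension}\label{sec:multi}

We now turn to Theorem~\ref{B}.

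\begin{defn}
The \emph{$(r+1)$-point suspension} $\Sigma[\cD_1,\dots,\cD_r]$ of categories
$\cD_1,\dots,\cD_r$ is the $2$-category with objects $x_0,\dots,x_r$ in which
\[
\Map(x_s,x_u)=\prod_{s<t\le u}\cD_t\quad\text{for }s\le u,
\]
and $\Map(x_s,x_u)$ is empty for $s>u$. Composition is concatenation of tuples.
\end{defn}

For $1\le t\le r$, let $\pi_t\colon\Sigma[\cD_1,\dots,\cD_r]\to\Sigma\cD_t$ be
the $2$-functor that sends $x_s$ to $x$ if $s<t$ and to $y$ otherwise, and that
retains the $\cD_t$-coordinate of a tuple whenever there is one. For $s\le u$,
these $2$-functors induce an isomorphism
\begin{equation}\label{e:prod}
\Map(x_s,x_u)\cong\prod_{t=1}^r\Map_{\Sigma\cD_t}(\pi_tx_s,\pi_tx_u),
\end{equation}
because the $t$-th factor on the right is $\cD_t$ if $s<t\le u$ and is terminal
otherwise.

\begin{thm}\label{thm:B}
The simplicial map
\[
N\Sigma[\cD_1,\dots,\cD_r]\xrightarrow{\ (N\pi_t)_t\ }
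\prod_{t=1}^rN\Sigma\cD_t\cong\prod_{t=1}^r\Mat\cD_t
\]
is injective. In dimension $n$, its image consists of the tuples of matrices
$[k_t]\times[l_t]^{\op}\to\cD_t$, with $k_t,l_t\ge-1$ and $k_t+l_t=n-1$, such
that $k_1\le\dots\le k_r$.
\end{thm}

\begin{proof}
The vertices of an $n$-simplex are $z_i=x_{\chi(i)}$ for a monotone map
$\chi\colon[n]\to[r]$. The image of the simplex under $\pi_t$ has the cut
$(A_t,B_t)$ with $A_t=\{i\mid\chi(i)<t\}$. This rule is a bijection between
monotone maps $\chi$ and families of cuts with
$A_1\subseteq\dots\subseteq A_r$; its inverse is
$\chi(i)=|\{t\mid i\in B_t\}|$. Writing $A_t=[k_t]$, the inclusions say that
$k_1\le\dots\le k_r$.

Now fix $\chi$. All other data and equations of Definition~\ref{def:nerve} lie
in categories $\Map(x_s,x_u)$ with $s\le u$. By \eqref{e:prod}, choosing the
data amounts to choosing their images under each $\pi_t$ independently. Since
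the $\pi_t$ are $2$-functors, \eqref{U} and \eqref{T} hold exactly when they
hold for each of these images. A simplex with vertices given by $\chi$ is
therefore the same as a choice, for each $t$, of a simplex of $N\Sigma\cD_t$
with cut $(A_t,B_t)$. By Theorem~\ref{thm:A}, the latter is a functor
$A_t\times B_t^{\op}\to\cD_t$.
\end{proof}

\appendix

\section{A worked example}

This appendix is only an illustration. Take a $4$-simplex of $N\Sigma\cD$ with
vertices $x,x,y,y,y$, the case that is analysed by means of triangulations in
the appendix of \cite{OR19}. Its cut is $A=\{0,1\}$, $B=\{2,3,4\}$, and
\eqref{e:dict} gives its matrix directly:
\[
\begin{tikzcd}[column sep=large]
f_{04}\arrow[r,"\alpha_{034}"]\arrow[d,"\alpha_{014}"'] &
f_{03}\arrow[r,"\alpha_{023}"]\arrow[d,"\alpha_{013}"] &
f_{02}\arrow[d,"\alpha_{012}"]\\
f_{14}\arrow[r,"\alpha_{134}"'] &
f_{13}\arrow[r,"\alpha_{123}"'] &
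f_{12}.
\end{tikzcd}
\]
Seven of the ten triangles of $\Delta[4]$ appear as arrows, and $\alpha_{234}$
is an identity. The tetrahedra $0234$ and $1234$ say that the other two
triangles, $\alpha_{024}$ and $\alpha_{124}$, are the composites of the two
rows. The tetrahedra $0134$, $0123$ and $0124$ say that the left square, the
right square and the outer rectangle commute.

\end{document}
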